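\documentclass[twoside,11pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm \, d}}
\newcommand{\re}{\operatorname{Re}}

\allowdisplaybreaks

\title[Weak*-Closed Maximal Left Ideals]{Weak*-closed maximal left ideals of measure algebras: counterexamples and classification}
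\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
White conjectured that, for a Hermitian locally compact group $G$, every weak*-closed maximal left ideal of $M(G)$ comes from an irreducible representation vanishing at infinity. We disprove this conjecture, together with the associated analogue of Barnes' Theorem. The counterexamples include the Mautner group, a two-step nilpotent Lie group, and a countable discrete group. On the other hand, we prove both conjectures for the Hermitian groups that are CCR, or type I and almost connected, or type I and $*$-regular, and for these groups we parametrise the ideals explicitly. We also show that one implication of the second conjecture holds for all second countable Hermitian groups of polynomial growth.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
This article is about the extent to which the weak*-closed maximal left ideals of a measure algebra are governed by the decay of matrix coefficients. Given a unitary representation $\pi$ of a locally compact group $G$, and $\xi\in\HH_\pi$, put
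$$\II_{\pi,\xi}=\{f\in L^1(G):\pi(f)\xi=0\},\qquad \JJ_{\pi,\xi}=\{\mu\in M(G):\pi(\mu)\xi=0\}.$$
White showed in \cite{W} that, when $G$ is Hermitian, each weak*-closed maximal left ideal of $M(G)$ equals $\JJ_{\pi,\xi}$ for some irreducible $\pi$. He made two conjectures about the representations that occur.

\begin{conjecture}[{\cite[Conjecture 1.1]{W}}]\label{c1}
For Hermitian $G$, a left ideal of $M(G)$ is weak*-closed and maximal precisely when it equals $\JJ_{\pi,\xi}$ for some $\pi\in\widehat G$ vanishing at infinity and some unit vector $\xi$ such that $\II_{\pi,\xi}$ is maximal modular.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 1.2]{W}}]\label{c2}
For Hermitian $G$, a representation $\pi\in\widehat G$ vanishes at infinity precisely when $\JJ_{\pi,\xi}$ is a weak*-closed maximal left ideal for some unit vector $\xi$.
\end{conjecture}

The second is modelled on Barnes' characterisation of integrable representations \cite{B80}. White's main theorem \cite[Theorem 4.11]{W} confirms Conjecture \ref{c1} under the assumption that every irreducible representation vanishes at infinity modulo its projective kernel. He obtains Conjecture \ref{c2} when, in addition, $G$ is CCR \cite[Theorem 5.4]{W}. His later paper \cite{W23} treats two-sided ideals, and we know of no further progress on either conjecture. Our main result is that both are false, even for connected Lie groups.

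\begin{theorem}\label{A}
Let $\theta$ be irrational, and let $G$ be one of the following Hermitian groups:
\begin{enumerate}
\item[\rm (i)] the discrete group $\bigoplus_{p}\F_p\rtimes\F_p^\times$, where $p$ runs over the primes $p\geq41$;
\item[\rm (ii)] the two-step nilpotent Lie group $N_\theta=\T\times\Z\times\Z$, with product
$$(\lambda,n,m)(\lambda',n',m')=(\lambda\lambda'\e^{2\pi i\theta mn'},n+n',m+m');$$
\item[\rm (iii)] the Mautner group $\C^2\rtimes\R$, where $r\cdot(z,w)=(\e^{2\pi ir}z,\e^{2\pi i\theta r}w)$.
\end{enumerate}
Then there are $\pi\in\widehat G$ and a unit vector $\xi\in\HH_\pi$ such that $\JJ_{\pi,\xi}$ is a weak*-closed maximal left ideal of $M(G)$, although $\pi$ does not vanish at infinity. Moreover, this ideal is not of the form $\JJ_{\sigma,\zeta}$ for any representation $\sigma$ vanishing at infinity.
\end{theorem}

The ideal in case (i) is not finitely generated. It therefore gives positive answers to \cite[Questions 8.1(i) and 8.2(ii)]{W}, the first of them with a maximal ideal.

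These groups share a feature which forces the conjectures to fail unless they are vacuous. Call a sequence $(t_k)$ in $G$ \emph{asymptotically central} if it leaves every compact set, and $t_kst_k^{-1}\to s$ and $t_k^{-1}st_k\to s$ uniformly for $s$ in compact sets.

\begin{theorem}\label{B}
Let $G$ be a second countable Hermitian group of polynomial growth which has an asymptotically central sequence. If some irreducible representation of $G$ vanishes at infinity, then the conclusion of Theorem \ref{A} holds for $G$. Consequently, each of the two conjectures is true for $G$ if and only if $M(G)$ has no weak*-closed maximal left ideals.
\end{theorem}

None of the groups in Theorem \ref{A} is of type I. For the following classes of type I groups we prove both conjectures, with no assumption on the decay of coefficients. We also determine which vectors occur, a point left open in \cite{W}. Write $\HH_\pi^0$ for the linear span of the ranges of the finite-rank operators in $\pi(L^1(G))$.

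\begin{theorem}\label{C}
Let $G$ be a Hermitian locally compact group which is
\begin{enumerate}
\item[\rm (a)] CCR; or
\item[\rm (b)] of type I and almost connected; or
\item[\rm (c)] of type I and $*$-regular (for instance, of type I and of polynomial growth).
\end{enumerate}
Then Conjectures \ref{c1} and \ref{c2} hold for $G$. Each $\HH_\pi^0$ is dense in $\HH_\pi$, and $(\pi,\C\xi)\mapsto\JJ_{\pi,\xi}$ is a bijection onto the set of weak*-closed maximal left ideals of $M(G)$ from the set of pairs in which $\pi\in\widehat G$ vanishes at infinity and $\C\xi$ is a line in $\HH_\pi^0$.
\end{theorem}

The Mautner group shows that type I cannot be omitted from (b) or (c). Theorem \ref{mixed} below is a common generalisation of White's main theorem and the assertion about Conjecture \ref{c1}. Finally, one half of Conjecture \ref{c2} survives well beyond type I.

\begin{theorem}\label{D}
Let $G$ be a second countable Hermitian group of polynomial growth, and let $\pi\in\widehat G$. Then $\II_{\pi,\xi}$ is maximal modular for a dense set of unit vectors $\xi$. If $\pi$ vanishes at infinity, then $\JJ_{\pi,\xi}$ is a weak*-closed maximal left ideal for each of these vectors.
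\end{theorem}

Omland \cite{O} has recently proved that discrete Hermitian groups are FC-hypercentral, and hence have polynomial growth. Thus Theorem \ref{D} covers every countable discrete Hermitian group. We have not been able to prove Theorem \ref{C} for all Hermitian groups of type I, nor Theorem \ref{D} for all Hermitian groups.

The article is arranged as follows. Section 2 collects notation and the results that we quote. In Section 3 we introduce peak states, which are our source of maximal ideals, and prove Theorem \ref{D}. Section 4 contains the proof of Theorem \ref{C}. In Section 5 we prove Theorem \ref{B} by a non-commutative version of the classical Riesz product. Section 6 treats the groups of Theorem \ref{A}, and Section 7 poses some questions. A reader who only wants a counterexample needs just Lemmas \ref{max} and \ref{closed} and Example \ref{discrete}.

\section{Background and Notation}
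\noindent
Representations of $G$ are unitary and strongly continuous, and convolution is written as juxtaposition. For a bounded continuous function $\phi$ and $\mu\in M(G)$ we put
$$\phi(\mu)=\int_G\phi\dd\mu,\qquad(\phi\cdot\mu)(s)=\phi(\mu\delta_s)\quad(s\in G).$$
As in \cite{W}, $(\xi*_\pi\eta)(s)=\langle\pi(s)\xi,\eta\rangle$, and $\pi$ \emph{vanishes at infinity} if all of these functions lie in $C_0(G)$. For irreducible $\pi$ it is enough that one non-zero coefficient does so. The \emph{projective kernel} of $\pi$ is the set of $s\in G$ for which $\pi(s)$ is a scalar.

Let $A=\C\delta_e+L^1(G)$, with unit $1=\delta_e$. Let $\CC=\C1+C^*(G)$ be its enveloping C*-algebra, and let $S$ be the weak*-compact state space of $\CC$. A \emph{state of $G$} is a continuous positive definite function with value $1$ at $e$. We regard these as elements of $S$, and note that uniform convergence on compact sets implies convergence in $S$. The state given by a unit vector $\xi$ is denoted by $\omega_\xi$. For $\psi\in S$ let
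$$L_\psi=\{f\in A:\psi(f^*f)=0\}.$$
A state $\psi$ annihilates a left ideal $L$ of $A$ if and only if $L\subset L_\psi$. If $1-u\in L_\psi$ for some $u\in L^1(G)$, then $u$ fixes the GNS vector of $\psi$. In that case $L^1(G)$ acts non-degenerately on the GNS space, so $\psi$ is a state of $G$.

The group $G$ is \emph{Hermitian} if self-adjoint elements of $L^1(G)$ have real spectrum. Groups with finite conjugacy classes are Hermitian (see \cite[Chapter 12]{P01} or \cite{O}), and so are compactly generated groups of polynomial growth \cite{Lo}. Every Hermitian group is amenable \cite{SW}.

\begin{theorem}[Palmer \cite{P72}]\label{palmer}
If $G$ is Hermitian, then every maximal left ideal of $A$ equals $L_\psi$ for some pure state $\psi\in S$.
\end{theorem}

In particular, if $u\in A$ is invertible in $\CC$, then $Au=Au^*=A$, so $u$ is invertible in $A$.

\begin{theorem}[White {\cite[Lemma 4.3 and Corollaries 4.4, 4.6, 4.9]{W}}]\label{white}
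Let $G$ be a locally compact group.
\begin{enumerate}
\item[\rm (i)] If $G$ is Hermitian, every weak*-closed maximal left ideal of $M(G)$ equals $\JJ_{\pi,\xi}$ for some $\pi\in\widehat G$ and some unit vector $\xi$ with $\II_{\pi,\xi}$ maximal modular.
\item[\rm (ii)] If $\pi$ vanishes at infinity, then $\JJ_{\pi,\xi}$ is weak*-closed. If also $\II_{\pi,\xi}$ is maximal modular, then $\JJ_{\pi,\xi}$ is maximal.
\item[\rm (iii)] If $\pi\in\widehat G$ has non-compact projective kernel, then $\JJ_{\pi,\xi}$ is weak*-dense.
\end{enumerate}
\end{theorem}

We say that $G$ has \emph{polynomial growth} if, for every compact set $K$, the Haar measure of $K^n$ is bounded by a polynomial in $n$. Dixmier showed that $\|\e^{i\lambda f}\|$ then grows polynomially in $\lambda\in\R$ for each self-adjoint $f\in C_c(G)$. Fourier inversion gives the following functional calculus.

\begin{theorem}[Dixmier \cite{D60}]\label{dixmier}
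Let $G$ have polynomial growth, let $f\in\R1+C_c(G)$ be self-adjoint, and let $\chi\in C_c^\infty(\R)$. Then the element $\chi(f)$ of $\CC$ belongs to $A$.
\end{theorem}

Recall that $G$ is of \emph{type I} if and only if $\pi(C^*(G))$ contains the compact operators for all $\pi\in\widehat G$, and is \emph{CCR} if it always equals them. Both properties pass to quotients and to open subgroups. The group is \emph{$*$-regular} if a representation $\sigma$ is weakly contained in a representation $\pi$ whenever $\ker\pi\cap L^1(G)\subset\ker\sigma$. Groups of polynomial growth are $*$-regular \cite{BLSV}. The next two results are needed only for cases (b) and (a) of Theorem \ref{C}, respectively.

\begin{theorem}[Poguntke \cite{Po94}]\label{poguntke}
Let $\pi$ be an irreducible representation of a connected Lie group $G$ such that $\pi(C^*(G))$ contains the compact operators. Then $\pi(L^1(G))$ contains a non-zero operator of finite rank.
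\end{theorem}

\begin{theorem}[Moore--Rosenberg; Guivarc'h, Jenkins]\label{mr}
An amenable connected Lie group which is CCR has polynomial growth.
\end{theorem}

Indeed, such a group has a $T_1$ primitive ideal space, so by \cite{MR} the eigenvalues of its adjoint action on the radical have modulus one. The radical is cocompact by amenability. Hence the group is of type R, and it has polynomial growth by \cite{Gu,J}.

\section{Peak States}
\noindent
Throughout this section $G$ is Hermitian. Palmer's Theorem allows us to recognise a maximal ideal from the set of states that annihilate it.

\begin{definition}
A state $\omega$ of $G$ is a \emph{peak state} if no other element of $S$ annihilates $L_\omega$.
\end{definition}

\begin{lemma}\label{max}
Let $\omega$ be a peak state, with GNS representation $\pi$ and cyclic vector $\xi$. Then $\pi$ is irreducible, $\II_{\pi,\xi}$ is maximal modular, $\JJ_{\pi,\xi}$ is maximal, and $\pi(u)\xi=\xi$ for some $u\in L^1(G)$. If $\JJ_{\sigma,\zeta}=\JJ_{\pi,\xi}$ for a representation $\sigma$ and a unit vector $\zeta$, then $\omega_\zeta=\omega$.
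\end{lemma}

\begin{proof}
Take a maximal left ideal of $A$ containing $L_\omega$. By Theorem \ref{palmer} it equals $L_\psi$ for a pure state $\psi$, and $\psi=\omega$ because $\omega$ is a peak state. Thus $\pi$ is irreducible and $E=\pi(A)\xi$ is a simple $A$-module.

For $0\neq\eta\in E$ the submodule $\pi(L^1(G))\eta$ is non-zero, and so equals $E$. Hence $E$ is a simple $L^1(G)$-module and $\xi=\pi(u)\xi$ for some $u\in L^1(G)$. It follows that $\II_{\pi,\xi}$ is maximal modular. Also $\pi(M(G))\xi=\pi(M(G)u)\xi=E$, so $\JJ_{\pi,\xi}$ is maximal. In the last assertion, $\omega_\zeta$ annihilates $L_\omega$.
\end{proof}

The next lemma is the reason that weak*-closedness does not force decay. It asks only for a limit of coefficients in $C_0(G)$, and the vectors $\eta_m$ may be unbounded.

\begin{lemma}\label{closed}
Suppose that $\JJ_{\pi,\xi}$ is maximal. Suppose also that some uniformly bounded sequence of functions $\xi*_\pi\eta_m$ converges uniformly on compact sets to a non-zero $\phi\in C_0(G)$. Then $\JJ_{\pi,\xi}$ is weak*-closed.
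\end{lemma}

\begin{proof}
For $\mu\in\JJ_{\pi,\xi}$ we have $\phi(\mu)=\lim_m\langle\pi(\mu)\xi,\eta_m\rangle=0$. So the weak*-closure of $\JJ_{\pi,\xi}$ is a proper left ideal, and it equals $\JJ_{\pi,\xi}$ by maximality.
\end{proof}

For a state $\omega=\omega_\xi$ of $G$ and an invertible $b\in M(G)$, let
$$\omega^b(s)=\omega(b^*\delta_sb)/\omega(b^*b)\qquad(s\in G).$$
This is the state given by the normalisation of $\pi(b)\xi$.

\begin{lemma}\label{conj}
Let $\omega$ be a peak state.
\begin{enumerate}
\item[\rm (i)] For every open set $U\subset S$ containing $\omega$ there is a positive $h\in L_\omega$ with $\psi(h)>1$ for all $\psi\in S\setminus U$.
\item[\rm (ii)] If $b\in M(G)$ is invertible, then $L_{\omega^b}=bL_\omega b^{-1}$, and $\omega^b$ is a peak state.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $\psi\notin U$ satisfies $\psi(f^*f)>1$ for some $f\in L_\omega$. By compactness finitely many elements $f_i$ suffice, and we take $h=\sum_if_i^*f_i$.

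(ii) The formula follows from $bAb^{-1}=A$. Let $\psi\in S$ annihilate $bL_\omega b^{-1}$. With $u$ as in Lemma \ref{max} we have $1-bub^{-1}\in L_\psi$, so $\psi$ is a state of $G$. Now $\psi^{b^{-1}}$ annihilates $L_\omega$. Hence it equals $\omega$, and $\psi=\omega^b$.
\end{proof}

When $G$ is second countable, we fix a metric $d$ for the weak*-topology of $S$ such that $d(\psi,\psi')\leq\|\psi-\psi'\|$. We shall produce peak states by imitating, inside $A$, the excision of pure states of C*-algebras \cite{AAP}. The vector has to move slightly at each step.

\begin{lemma}\label{shrink}
Let $G$ be second countable and of polynomial growth. Let $\pi\in\widehat G$, let $\xi\in\HH_\pi$ be a unit vector, and let $0<\eps<1/4$. Suppose that $x,y\in A$ satisfy $xy=y$ and $\pi(y)\xi=\xi$. Then there are $x',y'\in A$ and a unit vector $\xi'$ such that
$$x'y'=y',\qquad\pi(y')\xi'=\xi',\qquad xx'=x',\qquad\|\xi'-\xi\|\leq4\eps,$$
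and such that $d(\psi,\omega_\xi)\leq5\eps$ for every $\psi\in S$ with $1-x'\in L_\psi$.
\end{lemma}

\begin{proof}
Put $\omega=\omega_\xi$ and $N=\{c\in\CC:\pi(c)\xi=0\}$. Since $\omega$ is pure, $\ker\omega=N+N^*$ \cite[\S2.9]{D77}, so $\omega$ is the only state annihilating $N$. The set
$$U=\{\psi\in S:d(\psi,\omega)<\eps,\ \psi((1-y)^*(1-y))<\eps^2\}$$
is open and contains $\omega$. The argument for Lemma \ref{conj}(i) gives a positive $h\in N$ with $\psi(h)>5$ for all $\psi\notin U$.

Choose a self-adjoint $f\in\R1+C_c(G)$ with $\|f-h\|_\CC<\eps$. For $j=1,2,3$, let $\chi_j\colon\R\to[0,1]$ be smooth, equal to $1$ on $[-j,j]$, and zero outside $[-j-1,j+1]$. By Theorem \ref{dixmier}, $g_j=\chi_j(f)\in A$. Note that $g_2g_1=g_1$ and $g_3g_2=g_2$.

Let $\sigma$ be any unital representation of $\CC$, and let $w$ be a unit vector in the range of $\sigma(g_3)$. Then $\omega_w(f)\leq4$, so $\omega_w(h)\leq5$, and hence
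\begin{equation}\label{inU}
\omega_w\in U.
\end{equation}
In particular $\|(1-y)g_3\|_\CC\leq\eps$. Therefore $u=1-(1-y)g_3$ is invertible in $\CC$, and hence in $A$. Define
$$x'=ug_2u^{-1},\qquad y'=ug_1u^{-1}.$$
Then $x'y'=y'$. Since $ug_2=yg_2$ and $xy=y$, we also have $xx'=x'$.

As $\pi(h)\xi=0$, we have $\|\pi(f)\xi\|<\eps$. Let $\zeta$ be the image of $\xi$ under the spectral projection of $\pi(f)$ for $[-1,1]$. Then $\|\zeta-\xi\|\leq\eps$ and $\pi(g_1)\zeta=\zeta$. The vector $\pi(u)\zeta$ is fixed by $\pi(y')$ and lies within $2\eps$ of $\xi$. We take $\xi'$ to be its normalisation.

Finally, suppose that $1-x'\in L_\psi$, and let $(\sigma,v)$ be the GNS pair of $\psi$. Then $\sigma(u^{-1})v$ is fixed by $\sigma(g_2)$, and so by $\sigma(g_3)$. Its normalisation $w$ satisfies \eqref{inU}. As $v$ is the normalisation of $\sigma(u)w$, we have $\|v-w\|\leq2\eps$, and hence $\|\psi-\omega_w\|\leq4\eps$. This gives $d(\psi,\omega)\leq5\eps$.
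\end{proof}

\begin{proposition}\label{dense}
Let $G$ be second countable and of polynomial growth, and let $\pi\in\widehat G$. Then $\omega_\xi$ is a peak state for a dense set of unit vectors $\xi\in\HH_\pi$.
\end{proposition}

\begin{proof}
Fix a unit vector $\xi_0$ and $0<\eps<1/4$, and put $x_0=y_0=1$. Obtain $(x_n,y_n,\xi_n)$ from $(x_{n-1},y_{n-1},\xi_{n-1})$ by Lemma \ref{shrink}, with $2^{-n}\eps$ in place of $\eps$. The vectors $\xi_n$ converge to a unit vector $\xi$ within $4\eps$ of $\xi_0$.

We have $\pi(x_n)\xi_n=\xi_n$, and $x_mx_n=x_n$ for $m<n$. Hence $\pi(x_m)\xi=\xi$ for every $m$. A state $\psi$ annihilating $L_{\omega_\xi}$ therefore satisfies $d(\psi,\omega_{\xi_{m-1}})\leq5\cdot2^{-m}\eps$ for all $m\geq1$, and so $\psi=\omega_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Combine Proposition \ref{dense}, Lemma \ref{max} and Theorem \ref{white}(ii).
\end{proof}

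\section{Classification Results for Groups of Type I}
\noindent
The obstruction that we shall exploit in Section 5 disappears as soon as $\pi(L^1(G))$ contains a non-zero operator of finite rank, that is, as soon as $\HH_\pi^0\neq\{0\}$. The use of such operators to obtain a simple submodule goes back to Dixmier \cite{D60}. We include that argument in the proof of the next proposition.

\begin{proposition}\label{rank}
Let $G$ be any locally compact group, and let $\pi\in\widehat G$ satisfy $\HH_\pi^0\neq\{0\}$. Then $\HH_\pi^0$ is dense, and for a unit vector $\xi\in\HH_\pi$ the following are equivalent: $\xi\in\HH_\pi^0$; the ideal $\II_{\pi,\xi}$ is maximal modular; the ideal $\JJ_{\pi,\xi}$ is maximal. When these conditions hold,
\begin{enumerate}
\item[\rm (i)] $\JJ_{\pi,\xi}$ is weak*-closed if and only if $\pi$ vanishes at infinity;
\item[\rm (ii)] every unit vector $\zeta$ in a representation $\sigma$ with $\JJ_{\sigma,\zeta}=\JJ_{\pi,\xi}$ satisfies $\omega_\zeta=\omega_\xi$.
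\end{enumerate}
\end{proposition}

\begin{proof}
Put $B=\pi(L^1(G))$. If $T\in B$ is non-zero and of finite rank, then the support projection $Q$ of $T^*T$ belongs to $B$. The algebra $QBQ$ is finite-dimensional and weakly dense in $Q\mathcal B(\HH_\pi)Q$, so the two are equal. Thus $B$ contains the projection onto a line $\C\xi_0$.

Let $E=B\xi_0$, which is dense and $\pi(M(G))$-invariant. For $\alpha,\beta\in E$, the operator $\langle\,\cdot\,,\beta\rangle\alpha$ lies in $B$. Hence $E\subset\HH^0_\pi$, and $Bv\supset E$ for every non-zero $v\in\HH_\pi$. Conversely, a finite-rank $T\in B$ satisfies $T\HH_\pi=TE\subset E$. So $E=\HH_\pi^0$.

If $\xi\in E$, then $B\xi=\pi(M(G))\xi=E$ is a simple module containing $\xi$. So $\II_{\pi,\xi}$ is maximal modular and $\JJ_{\pi,\xi}$ is maximal. If $\JJ_{\pi,\xi}$ is maximal, then the simple module $\pi(M(G))\xi$ contains $E$, and so $\xi\in E$. If $\II_{\pi,\xi}$ is maximal modular, with modular right identity $u$, then $B\xi=E$ in the same way, and $\xi=\pi(u)\xi\in E$.

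Now let $\xi\in E$, and choose a self-adjoint $p\in L^1(G)$ such that $\pi(p)$ is the projection onto $\C\xi$. Then
\begin{equation}\label{key}
p\delta_s-\omega_\xi(s)1\in\JJ_{\pi,\xi}\qquad(s\in G).
\end{equation}
If $\JJ_{\pi,\xi}$ is weak*-closed, then some $\phi\in C_0(G)$ with $\phi(e)=1$ annihilates it. By \eqref{key},
$$\omega_\xi(s)=\int_Gp(r)\phi(rs)\dd r,$$
and this function belongs to $C_0(G)$. Together with Theorem \ref{white}(ii), this proves (i).

In (ii), \eqref{key} gives $\sigma(p)\sigma(s)\zeta=\omega_\xi(s)\zeta$, and in particular $\sigma(p)\zeta=\zeta$. Taking the inner product with $\zeta$ gives $\omega_\zeta(s)=\omega_\xi(s)$.
\end{proof}

\begin{theorem}\label{mixed}
Let $G$ be Hermitian. Suppose that each $\pi\in\widehat G$ either satisfies $\HH_\pi^0\neq\{0\}$ or vanishes at infinity modulo its projective kernel. Then Conjecture \ref{c1} holds for $G$.
\end{theorem}

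\begin{proof}
By Theorem \ref{white}(i) and (ii), it suffices to show that $\pi\in\widehat G$ vanishes at infinity whenever some $\JJ_{\pi,\xi}$ is weak*-closed and maximal. In the first case this is Proposition \ref{rank}(i). In the second case we argue as in \cite{W}: the projective kernel is compact by Theorem \ref{white}(iii), and so $\pi$ vanishes at infinity.
\end{proof}

There are irreducible representations for which $\pi(C^*(G))$ contains the compact operators while $\pi(L^1(G))$ contains no non-zero compact operator \cite{Po93}. The following proposition therefore needs a proof.

\begin{proposition}\label{classes}
Let $G$ be as in Theorem \ref{C}. Then $\HH_\pi^0\neq\{0\}$ for every $\pi\in\widehat G$.
\end{proposition}

\begin{proof}
(a) By the Gleason--Yamabe Theorem, $G$ has an open subgroup $H$ with a compact normal subgroup $K$ such that $H/K$ is a connected Lie group. This quotient is amenable and CCR. By Theorem \ref{mr} it has polynomial growth, and hence so does $H$.

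Choose a self-adjoint $f\in C_c(H)$ with $\pi(f)\neq0$. Choose $\chi\in C_c^\infty(\R)$ which vanishes near $0$ and equals $1$ at a non-zero eigenvalue of the compact operator $\pi(f)$. By Theorem \ref{dixmier}, $f\chi(f)\in L^1(H)\subset L^1(G)$. Its image under $\pi$ is non-zero and of finite rank.

(b) The representation $\pi$ factors through a Lie quotient $G/K$ with $K$ compact \cite{Li}. We may therefore assume that $G$ is a Lie group whose identity component $G_0$ has finite index. The restriction of $\pi$ to $G_0$ is then a finite direct sum of mutually $G$-conjugate irreducible representations. Let $\sigma_1,\dots,\sigma_r$ be the inequivalent ones, and let $P_j$ be the kernel of $\sigma_j$ in $L^1(G_0)$. As $G_0$ is of type I, Theorem \ref{poguntke} and the proof of Proposition \ref{rank} give a self-adjoint $p\in L^1(G_0)$ for which $\sigma_1(p)$ is the projection onto the span of a unit vector $\xi$.

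Suppose that $P_j\subset P_1$. Since $P_j$ is the conjugate of $P_1$ by an element of $G$, some power of which lies in $G_0$, this forces $P_j=P_1$. Then $\sigma_j(p)$ is a non-zero projection, and $\sigma_j(p\delta_sp)=\omega_\xi(s)\sigma_j(p)$ for $s\in G_0$. So $\omega_\xi$ is a vector state of $\sigma_j$, and $j=1$.

Thus $P_j\not\subset P_1$ for $j\geq2$. The kernel $P_1$ of an irreducible representation is a prime ideal, so there is $g\in P_2\cdots P_r$ with $\sigma_1(g)\neq0$. (If $r=1$, take $g=p$.) By irreducibility we may choose $k\in L^1(G_0)$ with $\sigma_1(pkg)\neq0$. Then $\pi(pkg)$ is non-zero and of finite rank.

(c) Choose a self-adjoint $f\in L^1(G)$ such that $\pi(f)$ is at distance less than $1/4$ from a rank-one projection. The spectrum of $\pi(f)$ consists of one simple eigenvalue in $(3/4,5/4)$ and a subset of $(-1/4,1/4)$. Put $P=\ker\pi\cap L^1(G)$.

Let $\lambda\neq0$ belong to the spectrum of $f+P$ in $A/P$. After replacing $\lambda$ by $\bar\lambda$ if necessary, the left ideal $P+A(f-\lambda1)$ is proper. By Theorem \ref{palmer} it is annihilated by a state, which is a state of $G$ because $\lambda\neq0$. Its GNS representation $\sigma$ annihilates $P$, and $\lambda$ is an eigenvalue of $\sigma(f)$. By $*$-regularity, $\lambda$ is in the spectrum of $\pi(f)$.

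Hence the circle $|z-1|=1/2$ does not meet the spectrum of $f+P$. The corresponding Riesz idempotent lies in $L^1(G)/P$, and $\pi$ maps it to a rank-one projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{classes}, Proposition \ref{rank} applies to every $\pi\in\widehat G$. This gives Conjecture \ref{c2} and the density statement, and Theorem \ref{mixed} gives Conjecture \ref{c1}. The map $(\pi,\C\xi)\mapsto\JJ_{\pi,\xi}$ has the stated range by Proposition \ref{rank} and Theorem \ref{white}(i). It is injective by Proposition \ref{rank}(ii), since a pure state determines its representation and, by Schur's Lemma, the line $\C\xi$.
\end{proof}

\textit{Remark.} Let $E=\R^2\rtimes SO(2)$, and let $U$ be the representation of $E$ on $L^2(SO(2))$ induced from a non-trivial character of $\R^2$. The Haar measure $m$ of $SO(2)$ acts as the projection onto the constants. Considering $U(mf)$ for $f\in L^1(E)$ shows that $1\in\HH_U^0$. Hence $\JJ_{U,1}$ is maximal, which was left undecided in \cite{W}.

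Theorem \ref{C} also applies to $(E\times E)\rtimes\Z/2\Z$, where the factors are interchanged. This group is outside the scope of \cite[Theorem 4.11]{W}: the irreducible representation induced from $U\otimes1$ has trivial projective kernel and does not vanish at infinity.

\section{Riesz Products}
\noindent
In this section $G$ is a second countable Hermitian group with an asymptotically central sequence $(t_k)$. For $f\in C_c(G)$, the functions $f(t_k^{-1}\,\cdot\,t_k)$ are eventually supported in a fixed compact set, and they converge uniformly to $f$. Integrating shows that the modular function tends to $1$ along $(t_k)$. By density it follows that
\begin{equation}\label{central}
\|\delta_{t_k}f-f\delta_{t_k}\|\to0\quad(f\in A),\qquad\sup_{s\in G}|\phi(t_k^{-1}st_k)-\phi(s)|\to0\quad(\phi\in C_0(G)).
\end{equation}

We shall repeatedly multiply a vector by factors such as $1+\frac12\delta_{t_k}$. Each factor creates a large value of the state far from the identity. Multiplying a second vector by the adjoint of the inverse factor leaves the mixed coefficient almost unchanged. The next lemma describes one such step.

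\begin{lemma}\label{step}
Let $\omega\in C_0(G)$ be a state of $G$. Choose $z_k\in\{1,i\}$ with $\re(z_k^2\omega(t_k^2))\geq0$, and put
$$b_k=1+\tfrac12z_k\delta_{t_k},\qquad\omega^{(k)}=\omega^{b_k}.$$
Then $\omega^{(k)}\in C_0(G)$, and the following hold as $k\to\infty$.
\begin{enumerate}
\item[\rm (i)] $\|b_kfb_k^{-1}-f\|\to0$ for each $f\in A$.
\item[\rm (ii)] For each $a\in A$, we have $\omega^{(k)}\cdot a\to\omega\cdot a$ uniformly on compact sets, and
$$\limsup_k\|\omega^{(k)}\cdot a\|_\infty\leq\|\omega\cdot a\|_\infty.$$
\item[\rm (iii)] $\liminf_k|\omega^{(k)}(t_k)|\geq2/5$.
\item[\rm (iv)] For each $a\in L^1(G)$ there are $a^{(k)}\in L^1(G)$ with $\|\omega^{(k)}\cdot a^{(k)}-\omega\cdot a\|_\infty\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $b_k$ is invertible, with $\|b_k^{-1}\|\leq2$, so (i) follows from \eqref{central}. The function $\omega^{(k)}$ is a linear combination of four translates of $\omega$, and so lies in $C_0(G)$. Put
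$$c_k=\omega(b_k^*b_k)=\tfrac54+\re(z_k\omega(t_k)),$$
so that $c_k\to5/4$.

Fix $a\in A$, and let $\phi=\omega\cdot a\in C_0(G)$. By \eqref{central}, $\|b_k^*a-ab_k^*\|\to0$. Hence, uniformly in $s\in G$,
\begin{align}
(\omega^{(k)}\cdot a)(s)&=c_k^{-1}\phi(b_k^*\delta_sb_k)+o(1)\notag\\
&=c_k^{-1}\bigl(\phi(s)+\tfrac14\phi(t_k^{-1}st_k)+\tfrac12z_k\phi(st_k)+\tfrac12\bar z_k\phi(t_k^{-1}s)\bigr)+o(1)\notag\\
&=\phi(s)+\tfrac25\bigl(z_k\phi(st_k)+\bar z_k\phi(t_k^{-1}s)\bigr)+o(1).\label{expand}
\end{align}
The second term of \eqref{expand} tends to $0$ uniformly on compact sets, and it is bounded everywhere by $\frac45\|\phi\|_\infty$. Since $\phi$ is arbitrarily small off a compact set, (ii) follows. Taking $a=1$ and $s=t_k$ gives
$$|\omega^{(k)}(t_k)|=\tfrac25|z_k^2\omega(t_k^2)+1|+o(1),$$
which proves (iii).

For (iv), let $a^{(k)}=c_k(b_k^*)^{-1}ab_k^{-1}$. Then $(\omega^{(k)}\cdot a^{(k)})(s)=\phi(b_k^{-1}\delta_sb_k)$. Writing $\nu=b_k^{-1}\delta_s$, we obtain
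$$|\phi(b_k^{-1}\delta_sb_k)-\phi(s)|=|\phi(\nu b_k-b_k\nu)|\leq\tfrac12\|\nu\|\sup_{r\in G}|\phi(rt_k)-\phi(t_kr)|.$$
As $\|\nu\|\leq2$, this tends to $0$ uniformly in $s$, by \eqref{central}.
\end{proof}

\begin{proposition}\label{riesz}
Suppose that $G$ has a peak state in $C_0(G)$. Then $G$ has a peak state $\omega\notin C_0(G)$ whose GNS pair $(\pi,\xi)$ is such that $\JJ_{\pi,\xi}$ is weak*-closed.
\end{proposition}

\begin{proof}
Let $K_0\subset K_1\subset\cdots$ be compact sets whose interiors cover $G$. We construct peak states $\omega_n\in C_0(G)$, elements $a_n\in L^1(G)$, points $s_n\in G\setminus K_n$ (for $n\geq1$), and elements $h_{m,n}\in L_{\omega_n}$ (for $0\leq m\leq n$). With $\phi_n=\omega_n\cdot a_n\in C_0(G)$, they will satisfy the following conditions:
\begin{enumerate}
\item $\sup_{K_n}|\omega_n-\omega_{n-1}|<2^{-n}$ and $\|\phi_n-\phi_{n-1}\|_\infty<2^{-n-1}$ for $n\geq1$;
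\item $\|\omega_n\cdot a_m\|_\infty<\|\phi_m\|_\infty+1$ and $\sup_{K_m}|\omega_n\cdot a_m-\phi_m|<2^{-m}$ for $m\leq n$;
\item $|\omega_n(s_m)|>1/3$ for $1\leq m\leq n$;
\item $\|h_{m,n}-h_{m,n-1}\|<2^{-n}$ for $m<n$;
\item $\psi(h_{n,n})>1$ for all $\psi\in S$ with $d(\psi,\omega_n)\geq2^{-n}$.
\end{enumerate}

Let $\omega_0$ be the given peak state. Choose $a_0$ with $\phi_0(e)=1$, and choose $h_{0,0}$ by Lemma \ref{conj}(i). Suppose that stage $n-1$ is complete. Apply Lemma \ref{step} to $\omega_{n-1}$, and for a large $k$ put
$$\omega_n=\omega_{n-1}^{b_k},\qquad a_n=a_{n-1}^{(k)},\qquad s_n=t_k,\qquad h_{m,n}=b_kh_{m,n-1}b_k^{-1}\quad(m<n).$$
By Lemma \ref{conj}(ii), $\omega_n$ is a peak state and $h_{m,n}\in L_{\omega_n}$. If $k$ is large enough, then $s_n\notin K_n$, and parts (ii), (iv) and (i) of Lemma \ref{step} give (1) and (4). The finitely many strict inequalities in (2) and (3) with $m<n$ persist by part (ii). For $m=n$, condition (2) is trivial and (3) follows from part (iii). Finally, choose $h_{n,n}$ by Lemma \ref{conj}(i). This completes the construction.

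By (1), the states $\omega_n$ converge uniformly on compact sets to a state $\omega$ of $G$. By (3), $|\omega(s_m)|\geq1/3$ for all $m\geq1$, and so $\omega\notin C_0(G)$.

By (4), $h_m=\lim_nh_{m,n}$ exists in $A$, and $\|h_m-h_{m,m}\|\leq1$. Moreover
$$\omega(h_m^*h_m)=\lim_n\omega_n(h_{m,n}^*h_{m,n})=0,$$
so $h_m\in L_\omega$. If $\psi\in S$ annihilates $L_\omega$, then $|\psi(h_{m,m})|\leq1$, and (5) gives $d(\psi,\omega_m)<2^{-m}$ for every $m$. Hence $\psi=\omega$. Thus $\omega$ is a peak state, and $\JJ_{\pi,\xi}$ is maximal by Lemma \ref{max}.

By (1), the functions $\phi_m$ converge uniformly to some $\phi\in C_0(G)$ with $|\phi(e)|\geq1/2$. Letting $n\to\infty$ in (2) gives
$$\|\omega\cdot a_m\|_\infty\leq\|\phi_0\|_\infty+2,\qquad\sup_{K_m}|\omega\cdot a_m-\phi_m|\leq2^{-m}.$$
So the coefficients $\omega\cdot a_m=\xi*_\pi(\pi(a_m)^*\xi)$ are uniformly bounded and converge to $\phi$ uniformly on compact sets. Lemma \ref{closed} completes the proof.
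\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that some irreducible representation vanishes at infinity. By Proposition \ref{dense}, $G$ has a peak state in $C_0(G)$. The conclusion of Theorem \ref{A} now follows from Proposition \ref{riesz} and Lemma \ref{max}. In this case $M(G)$ has a weak*-closed maximal left ideal, and both conjectures fail.

If no irreducible representation vanishes at infinity, then, in view of Theorem \ref{white}(i), each conjecture says exactly that $M(G)$ has no weak*-closed maximal left ideals.
\end{proof}

\section{Examples}
\noindent
We now prove Theorem \ref{A}. In case (i) the Riesz product is an infinite tensor product, and the ideal can be written down directly.

\begin{example}\label{discrete}
For a prime $p\geq41$, let $G_p=\F_p\rtimes\F_p^\times$, and fix a non-trivial additive character $\chi$ of $\F_p$. The formula
$$[\pi_p(\beta,\alpha)F](x)=\chi(\beta x)F(\alpha x)$$
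defines an irreducible representation of $G_p$ on $\ell^2(\F_p^\times)$. Let $v_p(x)=(p-1)^{-1/2}\chi(x^{-1})$, and let $\kappa_p$ be the state given by $v_p$. Then
$$\kappa_p(\beta,\alpha)=\frac1{p-1}\sum_{x\neq0}\chi\bigl(\beta x+(\alpha^{-1}-1)x^{-1}\bigr).$$
By Weil's bound for Kloosterman sums \cite{We}, $|\kappa_p(s)|\leq\eps_p:=2\sqrt p/(p-1)$ for all $s\neq e$. Note that $\eps_p\leq1/3$.

Let $t_p=(0,-1)$, an element of order two, and let $b_p=1+\frac12\delta_{t_p}$. Let $\xi_p$ be the normalisation of $\pi_p(b_p)v_p$, with state $\omega_p$. Then
$$\omega_p(t_p)=\frac{1+\frac54\kappa_p(t_p)}{\frac54+\kappa_p(t_p)}\longrightarrow\frac45\qquad(p\to\infty).$$
The function $\phi_p(s)=\kappa_p(b_p^{-1}\delta_sb_p)$ has the form $\xi_p*_{\pi_p}\eta_p$, and $\phi_p(e)=1$. Let $s\neq e$. Evaluation at $e$ is a trace on the group algebra, so $b_p^{-1}\delta_sb_p$ vanishes at $e$. Its norm is at most $3$, and hence $|\phi_p(s)|\leq3\eps_p\leq1$.

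Let $G=\bigoplus_pG_p$, which is Hermitian because its conjugacy classes are finite. Write $G_{\leq n}$ and $G_{>n}$ for the sums of the factors with $p\leq n$ and with $p>n$. Let $\pi=\bigotimes_p\pi_p$ be the infinite tensor product with reference vector $\xi=\bigotimes_p\xi_p$. Its state $\omega=\prod_p\omega_p$ does not vanish at infinity, since $\omega(t_p)\to4/5$.

Let $q_p\in\C G_p$ be the minimal projection that $\pi_p$ maps to the projection onto $\C\xi_p$, and let $q_{\leq n}=\prod_{p\leq n}q_p$. Then $1-q_{\leq n}\in L_\omega$, and $q_{\leq n}\delta_sq_{\leq n}=\omega(s)q_{\leq n}$ for $s\in G_{\leq n}$. A state $\psi$ annihilating $L_\omega$ therefore satisfies
$$\psi(s)=\psi(q_{\leq n}\delta_sq_{\leq n})=\omega(s)\qquad(s\in G_{\leq n}).$$
So $\omega$ is a peak state. The functions $\prod_{p\leq n}\phi_p\prod_{p>n}\omega_p$ have the form $\xi*_\pi\eta$ and are bounded by $1$. They converge pointwise to $\prod_p\phi_p$, which is non-zero and lies in $c_0(G)$ because $\eps_p\to0$. Lemmas \ref{max} and \ref{closed} now give Theorem \ref{A}(i).

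We check that $J=\JJ_{\pi,\xi}$ is not finitely generated. Define linear contractions $E_n$ on $\ell^1(G)$ by
$$E_n\delta_{st}=\omega(t)\delta_s\qquad(s\in G_{\leq n},\ t\in G_{>n}).$$
Then $E_nf\to f$ for every $f$. Pairing the equation $\pi(f)\xi=0$ with $\bigotimes_{p>n}\xi_p$ shows that $E_n(J)\subset J$. Suppose that $f_1,\dots,f_r$ generate $J$. The surjections from $\ell^1(G)^r$ onto $J$ form an open set of operators, so $E_nf_1,\dots,E_nf_r$ also generate $J$ for some $n$. But then $J$ annihilates $(\bigotimes_{p\leq n}\xi_p)\otimes v$ for every vector $v$ in the remaining tensor factor. This is false for $1-q_p\in J$ when $p>n$.
\end{example}

The remaining two groups are compactly generated and have polynomial growth, so they are Hermitian. Choose integers $n_k\to\infty$ with $n_k\theta\to0$ modulo $1$. Then $(1,n_k,0)$ is an asymptotically central sequence in $N_\theta$, and $(0,0,n_k)$ is one in the Mautner group. By Theorem \ref{B}, it remains to find an irreducible representation of each group which vanishes at infinity.

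We use the standard construction of representations from cocycles over an ergodic action; see \cite{Ba} for the Mautner group. Our cocycle has a strong singularity. Let $\ell_m$ be the length of the longest arc into which $\theta,2\theta,\dots,m\theta$ divide $\R/\Z$, so that $\ell_m\to0$. Put
$$\gamma(y)=\sum_{j=1}^\infty j^5(\ell_j/y)^j\qquad(0<y\leq1).$$
This is an entire function of $1/y$. Extend it to $\R$ with period $1$, and let
$$\gamma_m(y)=\sum_{k=1}^m\gamma(y+k\theta)\qquad(m\geq0).$$

\begin{lemma}\label{osc}
There is an absolute constant $C$ such that, for all $m\geq1$ and all $\alpha,\beta,R\in\R$,
$$\left|\int_0^1\exp i\bigl(\gamma_m(y)+\beta y+R\cos(2\pi y+\alpha)\bigr)\dd y\right|\leq Cm^{-1/4}.$$
\end{lemma}

\begin{proof}
The derivatives $\gamma''$ and $\gamma^{(4)}$ are positive on $(0,1)$. The term $j=m$ shows that both are at least $m^5$ when $y\leq\ell_m$. For each $y$, one of the points $y+k\theta$ with $1\leq k\leq m$ lies in $(0,\ell_m]$ modulo $1$. Hence $\gamma_m''\geq m^5$ and $\gamma_m^{(4)}\geq m^5$ away from the $m$ singular points of $\gamma_m$.

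These points, together with the zeros of $\cos(2\pi y+\alpha)$, cut $(0,1)$ into at most $m+3$ open intervals. The function $g(y)=\beta y+R\cos(2\pi y+\alpha)$ satisfies $g^{(4)}=-4\pi^2g''$. So on each interval either $g''\geq0$ throughout or $g^{(4)}\geq0$ throughout. Thus either the second or the fourth derivative of $\gamma_m+g$ is at least $m^5$ on the whole interval. By van der Corput's Lemma \cite[Chapter VIII, Proposition 2]{St}, applied on compact subintervals, each interval contributes at most an absolute constant times $m^{-5/4}$.
\end{proof}

\begin{example}\label{nilpotent}
Define unitaries on $L^2(\R/\Z)$ by
$$(XF)(y)=\e^{2\pi iy}F(y),\qquad(YF)(y)=\e^{i\gamma(y+\theta)}F(y+\theta).$$
Then $YX=\e^{2\pi i\theta}XY$, so $\rho(\lambda,n,m)=\lambda X^nY^m$ is a representation of $N_\theta$. An operator commuting with $X$ is a multiplication operator. If it also commutes with $Y$, then it is a scalar, because rotation by $\theta$ is ergodic. Hence $\rho$ is irreducible.

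For $m\geq0$ we have
$$\langle X^nY^m1,1\rangle=\int_0^1\e^{i\gamma_m(y)+2\pi iny}\dd y.$$
By Lemma \ref{osc}, this tends to $0$ uniformly in $n$ as $m\to\infty$. For fixed $m$ it tends to $0$ as $|n|\to\infty$, by the Riemann--Lebesgue Lemma. Negative $m$ are covered by the identity $\omega(s^{-1})=\overline{\omega(s)}$, which holds for every state. So $\rho$ vanishes at infinity, and Theorem \ref{A}(ii) follows.
\end{example}

\begin{example}\label{mautner}
Let $T_r(x,y)=(x+r,y+\theta r)$ be the irrational flow on $(\R/\Z)^2$. For $r\geq0$ define
$$\Gamma_r(x,y)=\sum_{0<\tau\leq r,\ x+\tau\in\Z}\gamma(y+\theta\tau),\qquad\Gamma_{-r}=-\Gamma_r\circ T_{-r}.$$
Then $\Gamma_{r+r'}=\Gamma_r+\Gamma_{r'}\circ T_r$ for all $r,r'\in\R$, and $\Gamma_r$ vanishes off a set of measure at most $|r|$. Hence
$$[\rho(z,w,r)F](x,y)=\exp i\bigl(\re(z\e^{2\pi ix}+w\e^{2\pi iy})+\Gamma_r(x,y)\bigr)\,F(T_r(x,y))$$
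defines a strongly continuous representation of the Mautner group on $L^2((\R/\Z)^2)$. The functions by which $\C^2$ acts separate the points of the torus, so they generate all multiplication operators. As the flow is ergodic, $\rho$ is irreducible.

Consider the coefficient
$$\omega(z,w,r)=\int_0^1\int_0^1\e^{i\re(z\e^{2\pi ix})}\,\e^{i\re(w\e^{2\pi iy})}\,\e^{i\Gamma_r(x,y)}\dd y\dd x.$$
For $r\geq1$ and $0\leq x<1$ we have $\Gamma_r(x,y)=\gamma_m(y-\theta x)$, where $m=\lfloor x+r\rfloor\geq\lfloor r\rfloor$. Applying Lemma \ref{osc} to the inner integral, after a translation of $y$, gives
$$|\omega(z,w,r)|\leq C\lfloor r\rfloor^{-1/4}\qquad(z,w\in\C).$$
Taking inverses gives the same bound for $\omega(z,w,-r)$.

It remains to treat $|r|\leq R$ and $|z|+|w|\to\infty$. If $\e^{i\Gamma_r}$ is replaced in the integral by a character of the torus, the modulus of the result is $|J_j(|z|)J_l(|w|)|$ for two Bessel functions of integer order, and this tends to $0$. By density the integral tends to $0$ with any $L^1$ function in place of $\e^{i\Gamma_r}$, and it does so uniformly on compact subsets of $L^1$. The set $\{\e^{i\Gamma_r}:|r|\leq R\}$ is compact in $L^1$. Therefore $\omega$ vanishes at infinity, and so does $\rho$. This proves Theorem \ref{A}(iii).
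\end{example}

\section{Open Questions}
\noindent
Theorems \ref{C} and \ref{D} each carry a hypothesis which we have not been able to remove.

\begin{question}
Do Conjectures \ref{c1} and \ref{c2} hold for every Hermitian group of type I?
\end{question}

By Theorem \ref{C}, a counterexample would be a Hermitian group which is not $*$-regular.

\begin{question}
Let $G$ be any Hermitian group, and let $\pi\in\widehat G$ vanish at infinity. Must $\II_{\pi,\xi}$ be maximal modular for some unit vector $\xi$?
\end{question}

Our proof of Theorem \ref{D} uses polynomial growth only through Theorem \ref{dixmier}. For second countable $G$, it would be enough to have a dense set of self-adjoint elements of $A$ on which smooth functions operate.

\end{document}
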